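\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\dd}{\,{\mathrm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GCBA}{{\sf GCBA}}
\newcommand{\CAT}{{\sf CAT}}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[GCBA spaces are locally PI spaces]{Geodesically complete spaces with curvature bounded from above are locally PI spaces}
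\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every locally compact, geodesically complete space with an upper curvature bound carries a measure that is locally doubling and supports a local $(1,1)$-Poincar\'e inequality. The measure is explicit, is invariant under isometries, and has the same null sets as the canonical measure. Nothing is assumed about the singularities, and the dimension may vary from point to point. The canonical measure itself can fail every Poincar\'e inequality with a finite exponent. Still, our theorem yields its Sobolev-to-Lipschitz property for every exponent larger than the dimension, which is the sharp range. We also obtain two-sided Gaussian heat kernel bounds on compact spaces, and we show that a complete, geodesically complete CAT(0) space is a PI space for some measure if and only if it is a doubling metric space.
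\end{abstract}

\maketitle

\section{Introduction}

A $\GCBA$ space is a separable, locally compact metric space whose curvature is locally bounded from above in the sense of Alexandrov and in which every local geodesic can be prolonged. We always assume that there are no isolated points. Riemannian manifolds, locally finite Euclidean buildings, and finite nonpositively curved complexes without free faces are examples. The structure theory of this class is due to Lytchak--Nagano \cite{LN}. All small balls around a point $x$ of a $\GCBA$ space $(\X,\sfd)$ have the same Hausdorff dimension, a positive integer $n_x$. Writing $\X^k:=\{x: n_x=k\}$, one obtains the \emph{canonical measure}
\[
\mu:=\sum_{k\ge1}\mathcal H^k\llcorner \X^k,
\]
a Radon measure of full support \cite[Theorems 1.2 and 1.4]{LN}.

Most of first-order analysis on metric spaces rests on two hypotheses: the measure is doubling, and it supports a $(1,p)$-Poincar\'e inequality for some finite $p$, the case $p=1$ being the strongest. Such spaces are called \emph{PI spaces}; see \cite{HK,Cheeger,HKST}. Caputo--Cavallucci--Ikonen \cite{CCI} raised the problem of bringing this theory to $\GCBA$ spaces. They proved the Sobolev-to-Lipschitz property and the Poincar\'e inequality with exponent $p=\infty$. Finite exponents have been reached under topological restrictions, and the general problem is recorded as open in \cite[Section 1.4]{CMMP}. A result for the whole class has to deal with the following facts.
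\begin{enumerate}
\item The measure $\mu$ is locally doubling only if the dimension is locally constant \cite[Theorem 5.2]{CS}.
\item The space may have cut points. On two copies of $\R^n$, $n\ge2$, joined at a point, $\mu$ supports no $(1,p)$-Poincar\'e inequality with $p\le n$.
\item There is a three-dimensional $\GCBA$ space on which $\mu$ supports no local $(1,p)$-Poincar\'e inequality with $p<\infty$; see Example \ref{ex:canonical}.
\item The space need not be triangulable \cite[Example 2.7]{Nagano}, so one cannot argue face by face.
\end{enumerate}

By (3), the exponent in the Poincar\'e inequality of \cite{CCI} cannot be lowered as long as the measure is $\mu$. Our main theorem says that a single change of density removes all these obstructions and lowers the exponent to $1$. In the statement, a \emph{tiny ball} is a ball that is small compared to a compact $\CAT(\kappa)$ ball around it. Every point is the centre of a tiny ball, and every tiny ball is $N$-doubling for some $N$. Precise definitions are in Section \ref{sec:prelim}.

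\begin{theorem}\label{thm:main}
Let $(\X,\sfd)$ be a $\GCBA$ space. There is an isometry-invariant Borel function $w\colon\X\to[1,\infty]$ such that $\nu:=w\mu$ is a locally doubling Radon measure supporting a local $(1,1)$-Poincar\'e inequality.

More precisely, let $U=B(o,R)$ be an $N$-doubling tiny ball. There are $c>0$ and $C,\lambda\ge1$, depending only on $N$, such that every ball $B=B(x,r)$ with $x\in\frac12U$ and $r\le cR$ satisfies the following.
\begin{itemize}
\item[(i)] (Doubling) $0<\nu(2B)\le C\nu(B)<\infty$.
\item[(ii)] (Poincar\'e inequality) If $u\in L^1(\lambda B,\nu)$ and $g$ is an upper gradient of $u$, then
\[
\fint_B|u-u_B|\dd\nu\le Cr\fint_{\lambda B}g\dd\nu,\qquad\text{where } u_B:=\fint_B u\dd\nu .
\]
\item[(iii)] (Higher integrability) If $n:=\dim U<p<\infty$ and $q:=p/(p-1)$, then
\[
\|w\|_{L^q(B,\mu)}\le C(N,p)\,r^{-n/p}\,\nu(B).
\]
\end{itemize}
\end{theorem}

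The weight is given by the formula
\begin{equation}\label{eq:weight}
w(x):=\prod_{j=1}^{n_x-1}\frac1{\rho_j(x)},
\end{equation}
where $\rho_j(x)\in[0,1]$ is the largest scale at which $\X$ almost splits off $\R^j$ around $x$ (Definition \ref{def:split}). For instance, if a line is attached to a plane at a point $o$, then near $o$ we have $w=1$ on the line and $w=1/\sfd(o,\cdot)$ on the plane. The change of measure can be made as small as we wish. Indeed, for $T\ge1$ the weight $\max\{1,w/T\}$ is comparable to $w$, so it also satisfies (i) and (ii), with constants depending on $T$, and it tends to $1$ in $L^1_{\rm loc}(\mu)$ as $T\to\infty$.

Geodesic completeness cannot be dropped from Theorem \ref{thm:main}, even for compact doubling trees, and no weight can have a better range of integrability in general; see Examples \ref{ex:wedge} and \ref{ex:comb}.

Through (iii), the theorem also gives information on the canonical measure. In particular, the exponent $\infty$ in the Sobolev-to-Lipschitz property of \cite{CCI} can be replaced by any exponent above the dimension.

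\begin{corollary}\label{cor:StL}
Let $(\X,\sfd)$ be a length $\GCBA$ space.
\begin{itemize}
\item[(i)] $(\X,\sfd,\nu)$ has the $p$-Sobolev-to-Lipschitz property for every $1\le p<\infty$.
\item[(ii)] If $n:=\dim\X<p<\infty$, then $(\X,\sfd,\mu)$ has the $p$-Sobolev-to-Lipschitz property, and every function in $N^{1,p}_{\rm loc}(\X,\mu)$ has a locally $(1-n/p)$-H\"older representative.
\end{itemize}
For every $n\ge2$, both conclusions of (ii) can fail when $p=n$.
\end{corollary}

Since the constants in Theorem \ref{thm:main} depend only on $N$, it has a global counterpart in nonpositive curvature. There the obvious necessary condition for being a PI space is also sufficient.

\begin{corollary}\label{cor:CAT0}
A complete, geodesically complete $\CAT(0)$ space carries a doubling measure supporting a global $(1,1)$-Poincar\'e inequality if and only if it is a doubling metric space. In that case the measure can be chosen isometry-invariant and with the same null sets as $\mu$, and all constants depend only on the metric doubling constant.
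\end{corollary}

The potential theory of PI spaces now applies to every $\GCBA$ space; see \cite{BB} for its local form. We record one consequence, the existence of a diffusion with Gaussian behaviour across cut points and changes of dimension.

\begin{corollary}\label{cor:heat}
Let $(\X,\sfd)$ be a compact length $\GCBA$ space. Then $u\mapsto\int g_u^2\dd\nu$ is a strongly local, regular Dirichlet form on $L^2(\nu)$ whose intrinsic distance is $\sfd$. For some $C\ge1$, its heat kernel satisfies
\[
\frac{e^{-C\sfd(x,y)^2/t}}{C\,\nu(B(x,\sqrt t))}\le p_t(x,y)\le\frac{C\,e^{-\sfd(x,y)^2/(Ct)}}{\nu(B(x,\sqrt t))}
\qquad\text{for all $x,y\in\X$ and $0<t\le1$.}
\]
\end{corollary}

Earlier Poincar\'e inequalities with finite exponent in this setting require constant dimension and connectedness in codimension one. Semmes' theorem \cite{Semmes} covers $\GCBA$ spaces that are manifolds, and admissible Riemannian complexes are treated by Pivarski--Saloff-Coste \cite{PSC}. Recently, Cavallucci--Marti--Mondino--Perales \cite[Theorem 1.3]{CMMP} proved a local $(1,1)$-Poincar\'e inequality on purely $n$-dimensional $\GCBA$ spaces that are locally uniquely orientable, a condition that excludes branching in codimension one. These theorems are about $\mu$ itself, so they complement Theorem \ref{thm:main}.

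It is known that a weight can restore the Poincar\'e inequality at an isolated junction; see Bj\"orn--Bj\"orn--Christensen \cite{BBC} for bow-ties, and Ullrich \cite{Ullrich} for related work on glued weighted manifolds. Formula \eqref{eq:weight} performs such a correction along all strata and at all scales, with no model for the singular set. The functions $\rho_j$ are inspired by the straining radius of \cite[Section 7.5]{LN} and by the quantitative stratification of Cheeger--Naber \cite{CN}, which was developed for lower sectional curvature bounds in \cite{LiNaber}.

\subsection{Strategy of the proof}

We argue by descending induction on the number $k$ of directions in which a ball almost splits. A $k$-split ball comes with an open Lipschitz map $F$ to $\R^k$ whose fibres are connected in a quantitative way. If $F$ is injective, it is a biLipschitz chart and we use the Euclidean inequality. Otherwise we cover the ball by Whitney balls that are $(k+1)$-split, missing only finitely many points of each fibre.

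The weight is designed so that a Whitney ball of relative radius $t$ has relative $\nu$-measure comparable to $t^{k+1}$, whatever the dimension of the space there. This exponent serves two purposes. First, there are at most $Ct^{-k}$ Whitney balls of relative radius about $t$, so their measures are summable, and this gives the doubling property. Second, a random fibre of $F$ meets such a ball with probability at most $Ct^k$, which is its relative measure divided by its relative radius. This is exactly what is needed to add up the $(1,1)$-Poincar\'e inequalities of the Whitney balls along the fibres. Every tiny ball is $0$-split, so the case $k=0$ is the theorem.

The maps $F$ are a variant of the strainer maps of Lytchak--Nagano, and the geometric facts we need are scale-invariant versions of results in \cite[Sections 8--10]{LN}. We prove them in full, since the uniformity across scales is essential. The use of fibres of a map to obtain a Poincar\'e inequality goes back to \cite{Semmes}.

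\section{Preliminaries}\label{sec:prelim}

Balls $B=B(x,r)$ are open and come with a chosen centre and radius, and $\lambda B:=B(x,\lambda r)$. We call $B(y,s)$ a \emph{subball} of $B(x,r)$ if $\sfd(x,y)+s\le r$. Geodesics are length minimizing and have unit speed, and $\dim$ denotes Hausdorff dimension. A metric space is \emph{$N$-doubling} if no ball of radius $r$ contains more than $N$ points at mutual distance at least $r/2$, for any $r>0$. We write $|\cdot|_\infty$ for the maximum norm on $\R^k$ and $Q(a,s):=\{b:|b-a|_\infty<s\}$. The space $\R^0$ is a point of Lebesgue measure one.

\subsection{Analysis on metric spaces}

Our reference is \cite{HKST}. Let $\mathfrak m$ be a Radon measure of full support on $(\X,\sfd)$. A Borel function $g\ge0$ is an \emph{upper gradient} of $u$ if $\int_\gamma g\dd s$ bounds the difference of the values of $u$ at the ends of $\gamma$, for every rectifiable curve $\gamma$. If $u$ is locally Lipschitz, then
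\[
\lip u(x):=\limsup_{y\to x}\frac{|u(y)-u(x)|}{\sfd(x,y)}
\]
is an upper gradient. The \emph{$(1,p)$-Poincar\'e inequality} on a ball $B$ of radius $r$ asks that
\begin{equation}\label{eq:PIdef}
\fint_B\Big|u-\fint_Bu\dd\mathfrak m\Big|\dd\mathfrak m\le Cr\Big(\fint_{\lambda B}g^p\dd\mathfrak m\Big)^{1/p}
\end{equation}
for all $u\in L^1(\lambda B,\mathfrak m)$ and all upper gradients $g$ of $u$. It is \emph{global} if it holds on all balls with fixed $C,\lambda\ge1$. It is \emph{local} if every point has a neighbourhood in which it holds on all small balls, with constants depending on the neighbourhood. The same terminology applies to the doubling condition $\mathfrak m(2B)\le C\mathfrak m(B)$.

The space $N^{1,p}_{\rm loc}(\X,\mathfrak m)$ consists of the functions in $L^p_{\rm loc}(\mathfrak m)$ with an upper gradient in $L^p_{\rm loc}(\mathfrak m)$. Such a function has a \emph{minimal $p$-weak upper gradient} $g_u$, which is an $L^p_{\rm loc}$-limit of upper gradients. Two such functions that agree almost everywhere have the same $g_u$. On an open subset of Euclidean space, with a measure comparable to Lebesgue measure, $g_u=|\nabla u|$. The \emph{$p$-Sobolev-to-Lipschitz property} means that every $u\in N^{1,p}_{\rm loc}(\X,\mathfrak m)$ with $g_u\in L^\infty(\mathfrak m)$ has a $\|g_u\|_\infty$-Lipschitz representative.

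The following consequence of \cite[Theorem 1.1]{EB} allows us to work with Lipschitz functions.

\begin{theorem}[Eriksson-Bique]\label{thm:EB}
Let $K$ be a compact metric space with a finite Radon measure of full support. If $u\in L^1(K)$ has an upper gradient $g\in L^1(K)$, then there are Lipschitz functions $u_i\to u$ in $L^1(K)$ with $\limsup_i\|\lip u_i\|_{L^1(K)}\le\|g\|_{L^1(K)}$.
\end{theorem}

\subsection{GCBA spaces}

Put $D_\kappa:=\pi/\sqrt\kappa$ for $\kappa>0$ and $D_\kappa:=\infty$ for $\kappa\le0$. A ball $U=B(o,R)$ in a $\GCBA$ space is \emph{tiny} if, for some $\kappa$, the closed ball $\widehat U:=\overline B(o,10R)$ is compact and $\CAT(\kappa)$ and $R\le\min\{1,D_\kappa/100\}$. We say that $U$ is an \emph{$N$-doubling tiny ball} if $\overline B(o,5R)$ is $N$-doubling. This always holds for some $N$ \cite[Proposition 5.1]{LN}, and then the integer $\dim U=\max_{x\in U}n_x$ is bounded in terms of $N$. We use the following standard facts; see \cite[Chapters II.1--II.3]{BH} and \cite[Sections 3--5]{LN}.

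\begin{itemize}
\item[(G1)] Any two points of $\widehat U$ are joined by a unique geodesic in $\widehat U$. Two geodesics in $\widehat U$ that meet at angle $\pi$ form a geodesic. The functions $\sfd(p,\cdot)$, $p\in\widehat U$, are convex on $\widehat U$. In particular, subballs of $U$ are convex and tiny.
\item[(G2)] A geodesic of length less than $9R$ that starts in $U$ can be prolonged to length $9R$.
\item[(G3)] For geodesics $\gamma,\gamma'$ in $\widehat U$ with $\gamma(0)=\gamma'(0)$, put $\Delta_t(\gamma,\gamma'):=\sfd(\gamma(t),\gamma'(t))/t$. Then $\Delta_s\le2\Delta_t$ for $s\le t$. Letting $s\to0$ gives $\angle(\gamma,\gamma')\le\pi\Delta_t(\gamma,\gamma')$.
\item[(G4)] The initial directions of the geodesics leaving a point $z$ form a geodesically complete $\CAT(1)$ space $\Sigma_z$ of diameter $\pi$. Hence, for all $\xi,v\in\Sigma_z$ there is $\bar\xi\in\Sigma_z$ with $\angle(\xi,v)+\angle(v,\bar\xi)=\angle(\xi,\bar\xi)=\pi$.
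\item[(G5)] If $\xi\in\Sigma_z$ is the direction of the geodesic from $z$ to $p$ in $\widehat U$, then the derivative of $\sfd(p,\cdot)$ in the direction $v\in\Sigma_z$ is $-\cos\angle(\xi,v)$.
\end{itemize}

The next two results are not used for Theorem \ref{thm:main}. We need them only to obtain the exact Lipschitz constant in Corollary \ref{cor:StL}.

\begin{theorem}\label{thm:known}
Let $(\X,\sfd)$ be a length $\GCBA$ space and let $\eta>0$.
\begin{itemize}
\item[(i)] $\mu$-almost every point has a neighbourhood that is $(1+\eta)$-biLipschitz to an open subset of a Euclidean space \cite[Corollaries 11.2 and 11.8]{LN}.
\item[(ii)] If $\mu(E)=0$, then any $x,y\in\X$ are joined by a curve of length at most $(1+\eta)\sfd(x,y)$ that has zero length in $E$ \cite[Theorem 1.1]{CCI}.
\end{itemize}
\end{theorem}

\subsection{Splitting maps and the weight}

The \emph{slopes} of a function $f$ along a geodesic $\gamma$ are the numbers $(f(\gamma(t))-f(\gamma(s)))/(t-s)$ with $s<t$. We call $f$ \emph{$\eps$-affine} on a ball if it is $1$-Lipschitz and, along each geodesic in the ball, any two of its slopes differ by at most $\eps$.

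\begin{definition}\label{def:split}
Let $B$ be a tiny ball. A map $F=(f_1,\dots,f_k)\colon B\to\R^k$ is a \emph{$(k,\eps)$-splitting map} if each $f_i$ is $\eps$-affine and, for all $z\in B$ and $1\le j\le k$, there is a geodesic $\gamma\colon[-\tau,\tau]\to B$ with $\tau>0$ and $\gamma(0)=z$ along which
\[
f_j(\gamma(t))=f_j(z)+t\qquad\text{and}\qquad|f_i(\gamma(t))-f_i(z)|\le2\eps|t|\quad\text{for }i<j.
\]
Put $\eps_B:=4^{-\dim B-2}$. We say that the tiny ball $B$ is \emph{$k$-split} if $k\le\dim B$ and $B$ has a $(k,\eps_B)$-splitting map, which we then call a \emph{$k$-splitting} of $B$. The \emph{$k$-th splitting radius} is
\[
\rho_k(x):=\sup\{r>0: B(x,r)\text{ is $k$-split}\},\qquad\sup\emptyset:=0.
\]
\end{definition}

Every tiny ball is $0$-split, and splitting maps are $1$-Lipschitz for $|\cdot|_\infty$. Like strainer maps, they are open. The proof uses a weighted $\ell^1$-norm, a device that also appears in the strainer theory of Fujioka--Gu \cite{FG}.

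\begin{lemma}\label{lem:open}
Let $F$ be a $(k,\eps)$-splitting map on a tiny ball $B$, with $\eps\le4^{-k-1}$. Let $y\in B$, $a\in\R^k$ and $s:=4^k|F(y)-a|_\infty$. If $\overline B(y,s)\subseteq B$, then $F(z)=a$ for some $z\in\overline B(y,s)$. In particular, every subball of $B$ has dimension at least $k$.
\end{lemma}

\begin{proof}
Put $\|b\|:=\sum_{i=1}^k4^{-i}|b_i|\le\frac13|b|_\infty$. Let $z$ minimize the function $\|F-a\|+\frac13 4^{-k}\sfd(y,\cdot)$ on the compact set $\overline B(y,s)$, and suppose that $f_j(z)\ne a_j$ for some $j$. Comparison with the value at $y$ gives $\sfd(y,z)<s$. Move from $z$ for a short time $t$ along the geodesic of Definition \ref{def:split}, in the direction in which $|f_j-a_j|$ decreases. Then $\|F-a\|$ decreases by at least
\[
\Big(4^{-j}-\sum_{i>j}4^{-i}-2\eps\sum_{i<j}4^{-i}\Big)t\ge\tfrac23(4^{-j}-\eps)t\ge\tfrac124^{-k}t .
\]
This contradicts minimality, so $F(z)=a$. The last claim holds because $F$ is Lipschitz and open.
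\end{proof}

If $B'$ is a subball of $B$, then $\eps_B\le\eps_{B'}$. By Lemma \ref{lem:open}, a $k$-splitting of $B$ therefore restricts to a $k$-splitting of $B'$. It follows that every $\rho_k$ is $1$-Lipschitz and that $B(x,r)$ is $k$-split whenever $r<\rho_k(x)$. Dropping the last coordinate of a splitting shows that $1\ge\rho_0\ge\rho_1\ge\cdots$.

We define $w$ by \eqref{eq:weight}, with $1/0=\infty$ and the empty product equal to $1$, and we set $\nu:=w\mu$. The function $w$ is Borel because $x\mapsto n_x$ is upper semicontinuous. It is clearly invariant under isometries, and $w\ge1$.

\section{Proof of the main theorem}

Throughout this section, $U=B(o,R)$ is an $N$-doubling tiny ball and $n:=\dim U$. We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $N$, unless another dependence is stated, and $a\simeq b$ if $a\lesssim b\lesssim a$. Theorem \ref{thm:main} follows from three results, which are proved in the three subsections below. The first contains all the geometry that we use.

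\begin{proposition}\label{prop:structure}
There is $A=A(N)\ge100$ with the following property. Let $B=B(x,r)$, suppose that $AB$ is a $k$-split subball of $U$, and let $F$ be a $k$-splitting of $AB$. Let $0<s\le r$.
\begin{itemize}
\item[(i)] For every $y\in B$ we have $F(B(y,s))\supseteq Q(F(y),s/A)$.
\item[(ii)] Any two points of $B$ in the same fibre of $F$ are joined by a curve in $5B$ that lies in this fibre and contains only finitely many zeros of $\rho_{k+1}$.
\item[(iii)] The set $\{y\in5B:\rho_{k+1}(y)\le s\}$ can be covered by at most $A(r/s)^k$ balls of radius $s$.
\item[(iv)] If $n_x=k$, then $n_y=k$ for all $y\in B$, and $F$ is $A$-biLipschitz on $B$.
\item[(v)] If $n_x\ne k$, then for all $y\in5B$ we have $n_y>k$, and there is $y'\in B(y,s)$ with $F(y')=F(y)$ and $\rho_{k+1}(y')\ge s/A$.
\end{itemize}
\end{proposition}

The constant $A$ is fixed from now on. The second result computes the measure of balls in terms of the function
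\[
h(x,r):=r\prod_{j=1}^{n_x-1}\frac{r}{r+\rho_j(x)} .
\]
Directly from the definition,
\begin{equation}\label{eq:hdoubling}
h(x,r)\le h(x,ar)\le a^nh(x,r)\qquad\text{for $x\in U$ and $a\ge1$.}
\end{equation}

\begin{proposition}\label{prop:volume}
Let $B=B(x,r)$ and suppose that $5AB$ is a subball of $U$. Then $\nu(B)\simeq h(x,r)$. Moreover, if $q\ge1$ and $(n-1)(q-1)<1$, then
\begin{equation}\label{eq:Lq}
\int_Bw^q\dd\mu\le C(N,q)\,r^{n(1-q)}h(x,r)^q .
\end{equation}
\end{proposition}

\begin{theorem}\label{thm:PI}
Let $B=B(x,r)$ and suppose that $5A^2B$ is a subball of $U$. Then every Lipschitz function $u\colon U\to\R$ satisfies
\begin{equation}\label{eq:PI}
\fint_B|u-u_B|\dd\nu\lesssim r\fint_{AB}\lip u\dd\nu .
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\lambda:=2A$ and $c:=1/(20A^2)$. If $B$ is as in the statement, then $5A\lambda B$ is a subball of $U$. Proposition \ref{prop:volume} and \eqref{eq:hdoubling} give (i), and also $\nu(\lambda B)\simeq\nu(B)$. Since $p>n$ is equivalent to $(n-1)(q-1)<1$, estimate \eqref{eq:Lq} gives (iii).

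For (ii) we may assume that $g\in L^1(\lambda B,\nu)$. Apply Theorem \ref{thm:EB} to the closure of $AB$, on which $\nu$ is finite and has full support. Extend the approximating functions to Lipschitz functions on $U$, apply \eqref{eq:PI} to them, and pass to the limit. This proves (ii). The first assertion of the theorem follows, because every point is the centre of a tiny ball.
\end{proof}

\subsection{The geometry of split balls}

Here we prove Proposition \ref{prop:structure}. The first lemma is the source of new splitting directions. It is a version, on balls of definite relative size, of the bound on bad sets in \cite[Section 10]{LN}.

\begin{lemma}\label{lem:affine}
For every $\eps\in(0,1)$ there is $M=M(N,\eps)$ such that every set $E\subseteq U$ with at least $M$ points contains distinct points $p,y$ for which $\sfd(p,\cdot)$ is $\eps$-affine on $B(y,\eps\,\sfd(p,y)/400)$.
\end{lemma}

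\begin{proof}
Put $\eta:=\eps/200$. Partition $\overline B(o,5R)$ into at most $K=K(N,\eps)$ cells of diameter at most $4R\eta$, and let $m:=K^2+1$.

We may assume that $E$ is finite. By the doubling property, any finite set $E'\subseteq U$ has a subset of diameter at most $\frac14\diam E'$ that contains a proportion at least $c(N)>0$ of its points. So, if $M$ is large, there are sets $E=E_1\supseteq\dots\supseteq E_m$, each with at least two points, such that $\diam E_{i+1}\le\frac14\diam E_i$. Choose $p\in E_m$ and then $y_i\in E_i$ with $t_i:=\sfd(p,y_i)\ge\frac12\diam E_i$. We have $t_1<2R$ and $0<t_{i+1}\le t_i/2$.

Let $\Gamma$ be the set of geodesics of length $4R$ starting at $p$. We claim that one of the numbers $t=t_i$ satisfies
\begin{equation}\label{eq:nobranch}
\Delta_t(\gamma,\gamma')\le\eta\quad\Longrightarrow\quad\Delta_{2t}(\gamma,\gamma')\le6\eta\qquad\text{for all }\gamma,\gamma'\in\Gamma .
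\end{equation}
Otherwise, choose a pair $(\gamma_i,\gamma_i')$ violating \eqref{eq:nobranch} for each $t_i$. Since $m>K^2$, there are $i<j$ such that $\gamma_i,\gamma_j$ end in a common cell and $\gamma_i',\gamma_j'$ end in a common cell. As $2t_j\le t_i$, the triangle inequality and (G3) give
\[
\Delta_{2t_j}(\gamma_j,\gamma_j')\le2\Delta_{4R}(\gamma_j,\gamma_i)+2\Delta_{t_i}(\gamma_i,\gamma_i')+2\Delta_{4R}(\gamma_i',\gamma_j')\le6\eta,
\]
a contradiction.

Fix $t=t_i$ as in \eqref{eq:nobranch} and put $y:=y_i$. By (G2) there is $\gamma\in\Gamma$ with $\gamma(t)=y$. Put $q:=\gamma(2t)$. Let $z\in B(y,\eta t/2)$ and $v\in\Sigma_z$, and let $\xi,\zeta\in\Sigma_z$ be the directions towards $p$ and $q$. Choose $\bar\xi$ as in (G4). By (G1) and (G2), some $\gamma'\in\Gamma$ passes through $z$ and leaves it in the direction $\bar\xi$. Then $\sfd(\gamma(t),\gamma'(t))\le2\sfd(y,z)\le\eta t$, so $q':=\gamma'(2t)$ satisfies $\sfd(q,q')\le12\eta t$.

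Both $\sfd(z,q)$ and $\sfd(z,q')$ differ from $t$ by at most $\eta t/2$. If $\ell\ge t/2$ is the smaller of them, the geodesics from $z$ to $q$ and $q'$ are therefore at distance at most $13\eta t$ at time $\ell$. By (G3), $\angle(\zeta,\bar\xi)\le26\pi\eta\le100\eta$. By (G5), the derivative of $\sfd(p,\cdot)+\sfd(q,\cdot)$ in the direction $v$ equals $\cos\angle(\bar\xi,v)-\cos\angle(\zeta,v)$, which has absolute value at most $100\eta$.

Thus, along any geodesic in $B(y,\eta t/2)$, the right derivatives of $\sfd(p,\cdot)$ and $\sfd(q,\cdot)$ are nondecreasing and their sum stays in $[-100\eta,100\eta]$. Each of them oscillates by at most $200\eta=\eps$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:bad}
There is $C_0=C_0(N)$ with the following property. If $F$ is a $k$-splitting of a subball $B$ of $U$, then for all $a\in\R^k$ and $s>0$ the set
\[
E:=\{y\in\tfrac12B:\ |F(y)-a|_\infty\le s,\ \rho_{k+1}(y)\le s\}
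\]
can be covered by $C_0$ balls of radius $s$.
\end{lemma}

\begin{proof}
Let $\eps:=\eps_B\ge4^{-n-2}$. By the doubling property, it is enough to show that $E$ does not contain $M(N,\eps)$ points at mutual distance at least $800s/\eps$. If it does, Lemma \ref{lem:affine} provides $p,y\in E$ with $t:=\sfd(p,y)\ge800s/\eps$ such that $\sfd(p,\cdot)$ is $\eps$-affine on $B':=B(y,\eps t/400)$. This is a subball of $B$. For $z\in B'$ we have
\[
|F(z)-F(p)|_\infty\le2s+\eps t/400\le\eps t/200\le\eps\,\sfd(p,z).
\]
Prolong the geodesic from $p$ to $z$ slightly beyond $z$, within $B$. Each coordinate of $F$ has one slope of absolute value at most $\eps$ along this geodesic, so all its slopes have absolute value at most $2\eps$. The function $\sfd(p,\cdot)$ has slope $1$. Hence $(F,\sfd(p,\cdot))$ is a $(k+1,\eps)$-splitting map on $B'$.

Since $\eps\le4^{-k-2}$, Lemma \ref{lem:open} gives $k+1\le\dim B'$. As $\eps\le\eps_{B'}$, the ball $B'$ is $(k+1)$-split. Thus $\rho_{k+1}(y)\ge\eps t/400\ge2s$, which contradicts $y\in E$.
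\end{proof}

\begin{lemma}\label{lem:fibre}
Let $F$ be a $k$-splitting of $B$, let $y,z\in B$ satisfy $F(y)=F(z)$, and put $\ell:=\sfd(y,z)$. If $\overline B(y,2\ell)\subseteq B$, then $y$ and $z$ are joined by a curve in $F^{-1}(F(y))\cap\overline B(y,2\ell)$.
\end{lemma}

\begin{proof}
Along the geodesic from $y$ to $z$, all slopes of the coordinates of $F$ have absolute value at most $\eps_B$. So its midpoint $m$ satisfies $|F(m)-F(y)|_\infty\le\eps_B\ell/2$. Since $4^k\eps_B\le1/16$, Lemma \ref{lem:open} gives a point of the fibre within distance $\ell/32$ of $m$, and hence within distance $2\ell/3$ of both $y$ and $z$.

Repeat the construction for each pair of consecutive points. After $i$ steps we have $2^i+1$ points of the fibre, with consecutive distances at most $(2/3)^i\ell$. All these points, and all balls to which Lemma \ref{lem:open} is applied, lie within distance $\sum_{i\ge1}(2/3)^i\ell=2\ell$ of $y$. We obtain a uniformly continuous map on the dyadic rationals of $[0,1]$, and it extends to the required curve.
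\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:structure}]
Let $A:=600\cdot16^nC_0$, where $C_0\ge1$ comes from Lemma \ref{lem:bad}. Put $L:=4^k\le4^n$, $\bar r:=Ar$ and $\eps:=\eps_{AB}$, so that $L\eps\le1/16$. We apply the preceding lemmas to the ball $AB$.

Item (i) follows from Lemma \ref{lem:open}. Letting $s\to0$ in Lemma \ref{lem:bad}, we see that each fibre contains at most $C_0$ zeros of $\rho_{k+1}$ in $5B$. Together with Lemma \ref{lem:fibre}, this gives (ii). For (iii), cover $F(5B)$ by at most $(6r/s)^k$ closed cubes of side $2s$ and apply Lemma \ref{lem:bad} to each of them.

For (iv) and (v), put $B^*:=B(x,\bar r/(100L))\supseteq6LB$. We distinguish two cases.

Suppose first that $F$ is injective on $B^*$. Given $y,z\in B$, Lemma \ref{lem:open} provides $z'$ with $F(z')=F(z)$ and $\sfd(y,z')\le L|F(y)-F(z)|_\infty\le2Lr$. Then $z'\in B^*$, so $z'=z$. Thus $F$ is $L$-biLipschitz on $B$. Its image is open, so $n_y=k$ for all $y\in B$. In this case $n_x=k$ and the conclusion of (iv) holds.

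Suppose now that $F(y_0)=F(z_0)$ for distinct $y_0,z_0\in B^*$. Prolong the geodesic from $y_0$ to $z_0$ to length $\bar r/4$ and call its endpoint $z_1$. It stays in $AB$, so $|F(z_1)-F(y_0)|_\infty\le\eps\bar r/4$. Let $y\in5B$. Since $\sfd(y,y_0)\le\bar r/(50L)$, we get
\[
L|F(z_1)-F(y)|_\infty\le\bar r/64+\bar r/50<\bar r/25 .
\]
By Lemma \ref{lem:open} there is $z$ with $F(z)=F(y)$ and $\sfd(z,z_1)\le\bar r/25$. Then $\bar r/6\le\sfd(y,z)\le\bar r/3$, and Lemma \ref{lem:fibre} joins $y$ to $z$ inside their fibre.

Consequently, $\sfd(y,\cdot)$ maps $P:=F^{-1}(F(y))\cap B(y,s)$ onto $[0,s)$. As $A>2C_0$, the set $P$ cannot be covered by $C_0$ balls of radius $s/A$. By Lemma \ref{lem:bad}, some $y'\in P$ has $\rho_{k+1}(y')>s/A$. In particular $\dim B(y,s)\ge k+1$, and since this holds for all $s\le r$, we obtain $n_y>k$. In this case $n_x\ne k$ and the conclusion of (v) holds.
\end{proof}

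\subsection{Estimating the measure of balls}

We turn to Proposition \ref{prop:volume}. Although the dimension may jump, the function $h$ does not change much between nearby points.

\begin{lemma}\label{lem:h}
If $B(x,Ar)$ is a subball of $U$ and $y\in B(x,r)$, then $h(y,r)\simeq h(x,r)$.
\end{lemma}

\begin{proof}
Put $\sigma_j(z):=\rho_j(z)$ if $n_z>j$ and $\sigma_j(z):=0$ otherwise, so that $h(z,r)=r\prod_{j=1}^nr/(r+\sigma_j(z))$ for $z\in U$. It suffices to prove that $r+\sigma_j(x)\simeq r+\sigma_j(y)$ for each $j$. If $\rho_j(x)\le Ar$, both numbers lie in $[r,(A+2)r]$. If $\rho_j(x)>Ar$, then $B(x,Ar)$ is $j$-split. By Proposition \ref{prop:structure}.(iv)--(v), either $\sigma_j(x)=\sigma_j(y)=0$, or $\sigma_j=\rho_j$ at both points. In the latter case $|\sigma_j(x)-\sigma_j(y)|\le r$.
\end{proof}

The next lemma describes the Whitney balls that link consecutive steps of the induction.

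\begin{lemma}\label{lem:whitney}
Let $B=B(x,r)$, suppose that $5AB$ is a $k$-split subball of $U$, and assume $n_x>k$. Given $\theta\in(0,\frac12]$, put
\[
t(y):=\theta\min\{\rho_{k+1}(y),r\},\qquad W:=\{y\in5B:t(y)>0\},\qquad B_y:=B(y,t(y)).
\]
The following statements hold with constants depending only on $N$ and $\theta$.
\begin{itemize}
\item[(i)] For $y\in W$, the ball $(2\theta)^{-1}B_y$ is a $(k+1)$-split subball of $6B$, and $|t-t(y)|\le t(y)/2$ on it.
\item[(ii)] For $y\in W$ we have $h(y,t(y))\simeq(t(y)/r)^{k+1}h(x,r)$.
\item[(iii)] There is a countable set $Y\subseteq W$ such that the balls $B_y$, $y\in Y$, cover $W$, the balls $(2\theta)^{-1}B_y$, $y\in Y$, have bounded overlap, and
\[
\#\{y\in Y:s/2<t(y)\le s\}\lesssim(r/s)^k\qquad\text{for }0<s\le r.
\]
\item[(iv)] $\mu(5B\setminus W)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The ball in (i) has radius $\frac12\min\{\rho_{k+1}(y),r\}$, and $t$ is $\theta$-Lipschitz. This proves (i).

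For (ii), write $t=t(y)$ and $\rho_j=\rho_j(y)$. Then
\[
\frac{h(y,t)}{h(y,r)}=\frac tr\prod_{j=1}^{n_y-1}\beta_j,\qquad\beta_j:=\frac{t}{t+\rho_j}\cdot\frac{r+\rho_j}{r}\le1 .
\]
By Proposition \ref{prop:structure}.(v) we have $n_y>k$, so the indices $j=1,\dots,k$ all occur. For these, $\rho_j\ge r$ and hence $\beta_j\simeq t/r$. For $j>k$, either $t=\theta r$ or $\rho_j\le\rho_{k+1}=t/\theta$, and in both cases $\beta_j\ge\theta/2$. Finally, $h(y,r)\simeq h(x,r)$ by \eqref{eq:hdoubling} and Lemma \ref{lem:h} applied with radius $5r$.

For (iii), the $5r$-covering lemma gives a countable $Y\subseteq W$ such that the balls $B_y$ cover $W$ and the balls $\frac15B_y$ are disjoint. Given $z$, the points $y\in Y$ with $z\in(2\theta)^{-1}B_y$ lie in $B(z,t(z)/\theta)$ and are $t(z)/10$-separated, by (i). So there are boundedly many of them. The points $y\in Y$ with $s/2<t(y)\le s$ are $s/10$-separated. If $s\ge\theta r$, their number is bounded by the doubling property. If $s<\theta r$, they satisfy $\rho_{k+1}(y)\le s/\theta$, and the estimate follows from Proposition \ref{prop:structure}.(iii) and the doubling property.

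Finally, $5B\setminus W$ has finite $\mathcal H^k$-measure by Proposition \ref{prop:structure}.(iii), and it consists of points of dimension larger than $k$. This proves (iv).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:volume}]
We prove by descending induction on $k$ that the conclusions hold whenever $5AB$ is a $k$-split subball of $U$. This is vacuous for $k=n+1$, and the case $k=0$ is the proposition. Assume the claim for $k+1$, and let $5AB$ be $k$-split. Note that $n_x\ge k$.

If $n_x=k$, then $\mu(B)\simeq r^k$ by Proposition \ref{prop:structure}.(i) and (iv). For $j\le k$ we have $\rho_j(x)\ge5Ar$, so $\rho_j\simeq r+\rho_j(x)$ on $B$. As $B\subseteq\X^k$, it follows that
\begin{equation}\label{eq:wconst}
w\simeq r^{-k}h(x,r)\qquad\text{on }B.
\end{equation}
Both conclusions follow, since $r\le1$ implies $r^{k(1-q)}\le r^{n(1-q)}$.

If $n_x>k$, we apply Lemma \ref{lem:whitney} with $\theta:=1/(10A)$. The induction hypothesis holds for every $B_y$ with $y\in W$, so
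\[
\int_Bw^q\dd\mu\le\sum_{y\in Y}\int_{B_y}w^q\dd\mu\le C(N,q)\,r^{n(1-q)}h(x,r)^q\sum_{y\in Y}\Big(\frac{t(y)}r\Big)^{\alpha},
\]
where
\[
\alpha:=(k+1)q+n(1-q)=k+1-(n-k-1)(q-1)>k .
\]
By Lemma \ref{lem:whitney}.(iii), the last sum is at most a constant times $\sum_{i\ge0}2^{-i(\alpha-k)}$. This proves \eqref{eq:Lq}, and the choice $q=1$ gives $\nu(B)\lesssim h(x,r)$.

For the reverse inequality, Proposition \ref{prop:structure}.(v) provides $y\in\frac12B$ with $\rho_{k+1}(y)\ge r/(2A)$. Then $B_y\subseteq B$ and $t(y)\simeq r$. Hence $\nu(B)\ge\nu(B_y)\simeq h(y,t(y))\simeq h(x,r)$.
\end{proof}

From now on we use freely that $\nu(aB)\lesssim a^n\nu(B)$ whenever $a\ge1$ and $5AaB$ is a subball of $U$.

\subsection{Summing along the fibres}

It remains to prove Theorem \ref{thm:PI}. Put $\Lambda:=5A^2$ and $\theta:=1/(6\Lambda)$. Consider the statement
\begin{itemize}
\item[$(P_k)$] inequality \eqref{eq:PI} holds whenever $\Lambda B$ is a $k$-split subball of $U$.
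\end{itemize}
Again $(P_{n+1})$ is vacuous and $(P_0)$ is the theorem. We fix $0\le k\le n$, assume $(P_{k+1})$, and fix a Lipschitz function $u\colon U\to\R$. We write $g:=\lip u$.

We average $u$ at the scale where $(P_{k+1})$ is available. For $s>0$, put
\[
t_s(z):=\theta\min\{\rho_{k+1}(z),s\},\qquad\varphi_{s,z}:=\max\{t_s(z)-\sfd(z,\cdot),0\}.
\]
Whenever $B(z,s)$ is a subball of $U$, define
\[
S_su(z):=\frac{\int u\,\varphi_{s,z}\dd\nu}{\int\varphi_{s,z}\dd\nu}\quad\text{if }t_s(z)>0,\qquad S_su(z):=u(z)\quad\text{if }t_s(z)=0 .
\]
The function $S_su$ is continuous. Where $t_s>0$, this follows from dominated convergence. At the zeros of $t_s$, it follows from the bound $|S_su-u|\le\Lip(u)\,t_s$. The next lemma is the central step of the proof.

\begin{lemma}\label{lem:key}
Let $B=B(x,r)$, suppose that $30AB$ is a $k$-split subball of $U$, and assume $n_x>k$. If $y,y'\in\frac14B$ and $\rho_{k+1}\ge r/(8A)$ at both points, then
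\[
|S_ru(y)-S_{r/2}u(y')|\lesssim G:=r\fint_{6B}g\dd\nu .
\]
\end{lemma}

\begin{proof}
Let $F$ be a $k$-splitting of $AB$. We use the notation of Lemma \ref{lem:whitney}, so that $t=t_r$. Call a point of $\frac34B$ \emph{good} if $\rho_{k+1}\ge r/(8A)$ there. Every good point $y$ satisfies $t(y)\ge\tau:=\theta r/(8A)$ and $B_y\subseteq B$.

\emph{Step 1: oscillation on a Whitney ball.} Let $y\in W$, $z\in B_y$ and $s\in\{r,r/2\}$. Then $t(y)/4\le t_s(z)\le2t(y)$. So $\varphi_{s,z}$ vanishes outside $3B_y$, is bounded by $2t(y)$, and is at least $t(y)/8$ on $B(z,t(y)/8)$. The last ball has measure comparable to $\nu(3B_y)$. Since $3\Lambda B_y$ is a $(k+1)$-split subball of $U$, property $(P_{k+1})$ gives
\begin{equation}\label{eq:osc}
|S_su(z)-u_{3B_y}|\lesssim\fint_{3B_y}|u-u_{3B_y}|\dd\nu\lesssim\omega(y):=t(y)\fint_{3AB_y}g\dd\nu .
\end{equation}
By Proposition \ref{prop:volume} and Lemma \ref{lem:whitney}.(ii), we have $\nu(B_y)\simeq(t(y)/r)^{k+1}\nu(6B)$. Therefore
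\[
t(y)^k\omega(y)\lesssim\frac{r^{k+1}}{\nu(6B)}\int_{3AB_y}g\dd\nu\qquad\text{for all }y\in W.
\]
The balls $3AB_y$ lie in $6B$, and those with $y\in Y$ have bounded overlap. We conclude that
\begin{equation}\label{eq:sum}
\sum_{y\in Y}t(y)^k\omega(y)\lesssim r^kG,\qquad\text{and}\qquad\omega(y)\lesssim G\quad\text{if $y$ is good.}
\end{equation}

\emph{Step 2: oscillation on a fibre.} For $a\in\R^k$, put
\[
\Phi(a):=\sum_{y\in Y}\omega(y)\,\chi_{Q(F(y),t(y))}(a).
\]
By \eqref{eq:sum}, $\int_{\R^k}\Phi\lesssim r^kG$. We claim that
\begin{equation}\label{eq:fibre}
|S_ru(z)-S_ru(z')|\lesssim\Phi(a)\qquad\text{for all }z,z'\in B\cap F^{-1}(a).
\end{equation}
Let $K\subseteq5B$ be the image of the curve from $z$ to $z'$ given by Proposition \ref{prop:structure}.(ii). By continuity, $S_ru(K)$ is an interval. Since $K\setminus W$ is finite, this interval is covered, up to finitely many points, by the sets $S_ru(B_y)$ with $y\in Y$ and $B_y\cap K\neq\emptyset$. For each such $y$ we have $a\in Q(F(y),t(y))$, and $\diam S_ru(B_y)\lesssim\omega(y)$ by \eqref{eq:osc}. Adding up the diameters proves \eqref{eq:fibre}.

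\emph{Step 3: good points with close images.} Let $y,y'$ be good points with $|F(y)-F(y')|_\infty\le\tau/(2A)$. By Proposition \ref{prop:structure}.(i),
\[
Q\big(F(y),\tau/(2A)\big)\subseteq F(B_y)\cap F(B_{y'}).
\]
This cube has volume comparable to $r^k$, so it contains a point $a$ with $\Phi(a)\lesssim G$. Choose $z\in B_y$ and $z'\in B_{y'}$ in $F^{-1}(a)$. Then \eqref{eq:osc}, \eqref{eq:sum} and \eqref{eq:fibre} give
\[
|S_ru(y)-S_ru(y')|\lesssim\omega(y)+\Phi(a)+\omega(y')\lesssim G .
\]

\emph{Step 4: conclusion.} Let $y,y'$ be as in the statement. The geodesic between them lies in $\frac14B$. Divide it by points $y=z_0,z_1,\dots,z_m=y'$ into $m\lesssim1$ pieces of length at most $\tau/(2A)$. Put $y_0:=y$ and $y_m:=y'$. For $0<i<m$, Proposition \ref{prop:structure}.(v) gives a good point $y_i\in B(z_i,r/2)$ with $F(y_i)=F(z_i)$. Step 3 applies to each pair $y_i,y_{i+1}$, so $|S_ru(y)-S_ru(y')|\lesssim G$. Finally, $|S_ru(y')-S_{r/2}u(y')|\lesssim\omega(y')\lesssim G$ by \eqref{eq:osc} and \eqref{eq:sum}.
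\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PI}]
We have to prove $(P_k)$. Let $B=B(x,r)$, with $\Lambda B$ a $k$-split subball of $U$.

Suppose that $n_x=k$, and apply Proposition \ref{prop:structure} to the ball $AB$. We obtain an $A$-biLipschitz map $F\colon AB\to\R^k$ with $F(B)\subseteq Q(F(x),r)\subseteq F(AB)$. By \eqref{eq:wconst}, also applied to $AB$, the measure $\nu$ is comparable on $AB$ to a constant multiple of $\mathcal H^k$. Thus \eqref{eq:PI} follows from the Euclidean Poincar\'e inequality for $u\circ F^{-1}$ on the cube $Q(F(x),r)$.

Suppose now that $n_x>k$, and put $r_i:=2^{3-i}r$ for $i\ge0$. By Proposition \ref{prop:structure}.(v), we can fix $y_0\in B$ with $\rho_{k+1}(y_0)\ge r/A=r_0/(8A)$. Put $b:=S_{r_0}u(y_0)$. Let $z\in B$. The same proposition shows that $n_z>k$ and provides, for $i\ge1$, points
\[
y_i\in B(z,r_i/4)\qquad\text{with}\qquad\rho_{k+1}(y_i)\ge r_i/(4A).
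\]
Since $\Lambda\ge500A$, the ball $B(z,30Ar_i)$ is a subball of $\Lambda B$ for every $i\ge0$. So Lemma \ref{lem:key} applies to $B(z,r_i)$ and the points $y_i,y_{i+1}$. As $S_{r_i}u(y_i)\to u(z)$, we obtain
\begin{equation}\label{eq:pointwise}
|u(z)-b|\le\sum_{i\ge0}|S_{r_i}u(y_i)-S_{r_{i+1}}u(y_{i+1})|\lesssim\sum_{i\ge0}r_i\fint_{B(z,6r_i)}g\dd\nu .
\end{equation}

If $z\in B$ and $\sfd(y,z)<s\le48r$, then $\nu(B(y,s))\le\nu(B(z,2s))\lesssim\nu(B(z,s))$. By Fubini's theorem,
\[
\int_B\fint_{B(z,s)}g\dd\nu\dd\nu(z)=\int_{49B}g(y)\int_{B\cap B(y,s)}\frac{{\mathrm d}\nu(z)}{\nu(B(z,s))}\dd\nu(y)\lesssim\int_{49B}g\dd\nu .
\]
The number $b$ does not depend on $z$, so integrating \eqref{eq:pointwise} yields
\[
\int_B|u-u_B|\dd\nu\le2\int_B|u-b|\dd\nu\lesssim r\int_{AB}g\dd\nu .
\]
Since $\nu(AB)\simeq\nu(B)$, this is \eqref{eq:PI}. The induction has $n+1$ steps, so the final constant depends only on $N$.
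\end{proof}

\section{Consequences and examples}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:StL}]
Let $\mathfrak m:=\nu$ in case (i) and $\mathfrak m:=\mu$ in case (ii). Then $L^p_{\rm loc}(\mathfrak m)$ embeds continuously into $L^1_{\rm loc}(\nu)$; in case (ii) this is due to Theorem \ref{thm:main}.(iii). Let $u\in N^{1,p}_{\rm loc}(\X,\mathfrak m)$. By approximation, Theorem \ref{thm:main}.(ii) holds with $g=g_u$.

In case (ii), H\"older's inequality and Theorem \ref{thm:main}.(iii) give
\[
\fint_B|u-u_B|\dd\nu\le Cr^{1-n/p}\|g_u\|_{L^p(\lambda B,\mu)}
\]
for all small balls $B$ of radius $r$ near a given point. Since $\nu$ is locally doubling, the usual telescoping argument shows that $\tilde u(x):=\lim_{r\to0}u_{B(x,r)}$ exists everywhere and is locally $(1-n/p)$-H\"older. By the Lebesgue differentiation theorem, $\tilde u=u$ almost everywhere.

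Now suppose, in either case, that $L:=\|g_u\|_\infty<\infty$. Then $\fint_B|u-u_B|\dd\nu\le CLr$, so the same argument gives a locally Lipschitz representative $\tilde u$, and $g_{\tilde u}=g_u$. Let $\eta>0$. Almost every point $x$ satisfies $w(x)<\infty$ and has a chart as in Theorem \ref{thm:known}.(i). The dimension is constant in the chart and the $\rho_j$ are continuous, so $w$ is bounded near $x$. Thus, near $x$, the chart identifies $\mathfrak m$ with a measure comparable to Lebesgue measure, and $\tilde u$ with a Lipschitz function whose gradient is bounded by $(1+\eta)L$. Hence $\lip\tilde u(x)\le(1+\eta)^2L$.

Letting $\eta\to0$, we find that $E:=\{\lip\tilde u>L\}$ is $\mu$-negligible. Integrating $\lip\tilde u$ along the curves of Theorem \ref{thm:known}.(ii) shows that $\tilde u$ is $L$-Lipschitz. The last assertion of the corollary is Example \ref{ex:wedge}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:CAT0}]
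A space with a doubling measure is a doubling metric space. Conversely, let $\X$ be $N$-doubling. Then $\X$ is proper, and for every $\tau>0$ all unit balls of $(\X,\sfd/\tau)$ are $N$-doubling tiny balls.

Define $\rho_j^*$ as in Definition \ref{def:split}, but allowing balls of every radius. Each $\rho_j^*$ is either identically infinite, or finite and $1$-Lipschitz. Let $k\ge0$ be the largest index with $\rho_k^*\equiv\infty$. The notion of a splitting map is invariant under rescaling, so the splitting radii of $(\X,\sfd/\tau)$ are $\min\{\rho_j^*,\tau\}/\tau$. The measure associated to $(\X,\sfd/\tau)$ by \eqref{eq:weight} is therefore
\[
\nu_\tau=\frac1\tau\prod_{j=1}^{n_x-1}\frac1{\min\{\rho_j^*(x),\tau\}}\;\mu .
\]
By Proposition \ref{prop:structure}.(iv)--(v), applied in $(\X,\sfd/\tau)$ with $\tau\to\infty$, either $n_x=k$ for all $x$ or $n_x>k$ for all $x$. In both cases, on any given bounded set and for all large $\tau$, the measure $\nu_\tau$ is a constant multiple of
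\[
\nu_*:=\prod_{j=k+1}^{n_x-1}\frac1{\rho_j^*(x)}\;\mu .
\]
Given a ball, apply Theorem \ref{thm:main} to $(\X,\sfd/\tau)$ with $\tau$ large. We obtain the doubling and Poincar\'e inequalities for $\nu_*$ on that ball, with constants depending only on $N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:heat}]
On a compact connected space, the local doubling condition and the local Poincar\'e inequality imply the global ones \cite[Proposition 1.2 and Theorem 1.3]{BB}. Hence the $(2,2)$-Poincar\'e inequality holds and Lipschitz functions are dense in $N^{1,2}(\X,\nu)$ \cite[Chapters 8 and 9]{HKST}. The energy $\int g_u^2\dd\nu$ is a quadratic form, because a complete, geodesic, locally $\CAT(\kappa)$ space is infinitesimally Hilbertian for every finite Radon measure \cite{DGPS}. It is therefore a strongly local, regular Dirichlet form with energy measures $g_u^2\nu$ \cite[Section 4]{AGS}. Its intrinsic distance is $\sfd$ by Corollary \ref{cor:StL}.(i). For such forms, doubling and the $(2,2)$-Poincar\'e inequality imply the two-sided Gaussian bounds, by Sturm's theorem \cite[Section 4]{Sturm}.
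\end{proof}

\subsection{Sharpness}

The first example shows that a change of measure is unavoidable, even if one gives up the doubling condition and accepts a large exponent.

\begin{example}\label{ex:canonical}
Glue two half-planes $H_1,H_2$ to $\R^3$, identifying their boundaries with the first and the second coordinate axis. The result is a $\CAT(0)$ space by Reshetnyak's gluing theorem, and it is $\GCBA$. We claim that, for all $p<\infty$ and $C,\lambda\ge1$, inequality \eqref{eq:PIdef} fails for $\mu$ on arbitrarily small balls near the origin. Let $z_r:=(r,r,0)$ with $r$ small.

If $\lambda>1$, take $B:=B(z_r,r)\subseteq\R^3$, and let $u:=x_3/r$ on $\R^3$ and $u:=0$ on $H_1\cup H_2$. If $\lambda=1$, take $B:=B(z_r,6r/5)$ and $u:=\min\{1,4\sfd(\cdot,H_1)/r\}$. In the latter case, $B\cap H_1$ and $B\cap H_2$ have equal area, comparable to $r^2$, and $u$ equals $0$ on the first set and $1$ on the second.

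In both cases the left-hand side of \eqref{eq:PIdef} is bounded below independently of $r$. On the other hand, $\mu(\lambda B)$ is comparable to $r^2$, while $\lip u\le4/r$ vanishes on $\lambda B\setminus\R^3$ and $\mu(\lambda B\cap\R^3)$ is comparable to $r^3$. So the right-hand side is $O(r^{1/p})$.
\end{example}

\begin{example}\label{ex:wedge}
Join two copies of $\R^n$, $n\ge2$, at a point $o$. For $p\le n$, the nonconstant curves through $o$ have zero $p$-modulus with respect to $\mu$. So the characteristic function of one copy belongs to $N^{1,p}_{\rm loc}(\X,\mu)$ and has $g_u=0$. It has no continuous representative, which shows that the range in Corollary \ref{cor:StL}.(ii) is sharp.

Next, suppose that a Radon measure $v\mu$ of full support satisfies a local $(1,1)$-Poincar\'e inequality. Test it on a fixed small ball around $o$ with the function equal to $\min\{1,\sfd(o,\cdot)/s\}$ on one copy and to $0$ on the other. This gives $\int_{B(o,s)}v\dd\mu\ge cs$ for some $c>0$ and all small $s$. By H\"older's inequality, $v$ is not in $L^{n/(n-1)}(\mu)$ near $o$. So the range in Theorem \ref{thm:main}.(iii) cannot be improved by another choice of weight.
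\end{example}

\begin{example}\label{ex:comb}
To the interval $I=[0,1]$ attach a segment of length $2^{-j}$ at each point $m2^{-j}\in(0,1)$ with $m$ odd. The result is a compact doubling tree, hence a $\CAT(0)$ space, but it is not geodesically complete. Every small ball centred on $I$ contains a ball of comparable radius that misses $I$. By the Lebesgue density theorem, $I$ is negligible for every locally doubling measure. The nearest point projection onto $I$ has $\chi_I$ as an upper gradient, and it is not constant on any ball centred on $I$. Hence no locally doubling measure on this space supports a local Poincar\'e inequality, whatever the exponent.
\end{example}

\end{document}
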